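\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand\C{{\mathbb C}}
\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\bP{{\mathbb P}}
\newcommand\cC{{\mathcal C}}
\newcommand\cL{{\mathcal L}}
\newcommand\cO{{\mathcal O}}
\newcommand\wU{{\widetilde U}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\length}{length}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Heights in large dimension]{On the height of abelian varieties of large dimension}
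\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine whether the stable Faltings height of an abelian variety over a complex function field must grow with its dimension. We prove (1) a lower bound of optimal shape for abelian varieties of $\GL_r$-type, which is at least linear in the dimension and gives a Northcott theorem with no bound on the dimension, and (2) that no such bound holds in general: a fixed curve of genus $10$ carries geometrically simple, non-isotrivial abelian schemes of unbounded dimension and height at most $15$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $B$ be a smooth projective connected complex curve and let $A$ be an abelian variety over $K=\C(B)$. The \emph{stable height} $h(A)$ is the degree of the Hodge bundle of a semistable model of $A$ over a finite extension $K'$, divided by $[K':K]$. It is non-negative, and it vanishes exactly when $A$ is isotrivial. In a fixed dimension it has the Northcott property on which Faltings' boundedness theorem \cite{Fal} rests: polarized abelian varieties of bounded height trace out curves of bounded degree in their moduli space.

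We ask what remains of this when the dimension grows. Over number fields, Bost bounded the stable height from below by a linear function of the dimension, see the appendix of \cite{GR}. Over $\C(t)$, a semistable $A$ without isotrivial factors has $h(A)\geq \dim A$, because its Hodge bundle is ample. Some hypothesis is needed, since Weil restriction along a cover of large degree raises the dimension and keeps the height. There are two natural ones.

\begin{enumerate}
\item[(Q1)] Suppose $A$ is non-isotrivial, and its dimension is large only because its field of endomorphisms is large, as for abelian varieties of $\GL_2$-type. Is $h(A)\geq c\cdot\dim A$ for a constant $c>0$?\vspace{2pt}
\item[(Q2)] Suppose $B$ is fixed and $A$ is non-isotrivial, geometrically simple, and of good reduction everywhere. Must $h(A)$ tend to infinity with $\dim A$?
\end{enumerate}

We have not found either question treated in the literature. We show that the answer to Q1 is yes and that the answer to Q2 is no.

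\begin{definition}\label{def}
We say that $A$ is of \emph{$\GL_r$-type} if we are given a number field $F\subset \End_K(A)\otimes\Q$ with $2\dim A=r\,[F:\Q]$. We write $e=[F:\Q]$. The complex variation of Hodge structure of $A$ is then a sum of $e$ variations $V_\sigma$ of rank $r$, indexed by the embeddings $\sigma\colon F\to \C$. We write $s$ for the number of $\sigma$ for which the period map of $V_\sigma$ is non-constant.
\end{definition}

Thus $1\leq s\leq e$ when $A$ is not isotrivial.

\begin{theorem}\label{main}
For every $r$ there is a constant $c_r>0$ such that, for every curve $B$ and every non-isotrivial abelian variety $A$ of $\GL_r$-type over $\C(B)$,
\[
h(A)\ \geq\ c_r\, s\,\exp\Big(c_r\,\frac{e}{s}\Big).
\]
In particular, $h(A)\geq (2c_r^2/r)\dim A$.
\end{theorem}

The constant does not depend on $B$, and nothing is assumed about the polarization or the places of bad reduction. Already for $r=4$, the shape of the bound is optimal in both $s$ and $e/s$, see Example \ref{sharp}.

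\begin{theorem}\label{counter}
There is a smooth projective curve $B$ of genus $10$ with the following property. For every odd $n\geq 3$, there is an abelian scheme over $B$ whose generic fiber $A_n$ is geometrically simple and satisfies
\[
\dim A_n\geq 3n^2,\qquad 0<h(A_n)\leq 15.
\]
\end{theorem}

So the dependence on $r$ in the linear bound of Theorem \ref{main} cannot be removed.

\subsection{Covolumes and monodromy groups}
When $B$ is a Shimura curve, the height is proportional to the covolume of an arithmetic Fuchsian group. This covolume grows exponentially with the degree of the field of definition, and only finitely many arithmetic Fuchsian groups have covolume below a given bound, up to conjugacy. See Borel \cite{Bor}, and Borel--Prasad \cite{BP} for general groups. Their proofs use volume formulas and lower bounds for discriminants. The monodromy group of a general $A$ can have infinite index in the ambient arithmetic group, and no volume formula is available. Theorem \ref{main} gives both conclusions nonetheless.

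\begin{corollary}\label{northcott}
Fix $r$ and $d$. Let $B$ range over all curves, and let $A$ range over the non-isotrivial abelian varieties of $\GL_r$-type over $\C(B)$ with $h(A)\leq d$. Then $g=\dim A$ is bounded, and the monodromy groups fall into finitely many classes up to commensurability and conjugation in $\GL_{2g}(\Q)$.
\end{corollary}

\begin{corollary}\label{euler}
Let $A$ be as in Theorem \ref{main}, and let $m_p\in\{1,2,\dots,\infty\}$ be the order of the local monodromy at $p\in B$. Then
\[
2g(B)-2+\sum_{p\in B}\Big(1-\frac1{m_p}\Big)\ \geq\ \frac{4c_r}{r}\,\exp\Big(c_r\,\frac es\Big).
\]
\end{corollary}

The closest earlier work known to us is the arithmetic Margulis lemma of Fr\k{a}czyk, Hurtado and Raimbault \cite{FHR}, which is deduced from Breuillard's height gap theorem \cite{Br}. Belolipetsky, Cosac, D\'oria and Teixeira Paula \cite{BCDT} used it to prove finiteness for semi-arithmetic Fuchsian groups of bounded coarea, stretch and arithmetic dimension. In those results the number of non-compact places is bounded. Here $s$ is arbitrary, and the quantity bounded from below is the height, which can be far smaller than the hyperbolic area of the base.

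\subsection{Strategy of the proof}
The two theorems are proved independently.

\subsubsection{The lower bound}
The height is the area of $B$ for a metric pulled back by the period map. As in Deligne \cite{Del87}, the length of a loop controls the size of its monodromy. Engel and Tayou \cite[\S 3]{ET} combine this with an effective form of Kronecker's theorem to restrict the monodromy of one short loop, in bounded rank. We need such a statement for all short loops at a point, uniformly in $F$. As in \cite{FHR}, we obtain it from the height gap theorem: the monodromy of any ball of radius $\rho e/s$ is virtually solvable, for a constant $\rho=\rho(r)$.

On a region with amenable monodromy, the area form has a bounded primitive whose periods are independent of all choices. The boundedness makes the area of balls grow exponentially up to radius $\rho e/s$. It remains to find one ball of radius $\rho$ with a definite amount of area. The difficulty is that the metric may be very collapsed, for instance near points where the monodromy has large finite order. If no such ball existed, an argument of Papasoglu \cite{Pap} would cut $B$ along closed curves into pieces with amenable monodromy. The boundary terms would cancel, and the height would be zero. This last step is a form of Gromov's vanishing theorem for amenable covers \cite{Gro}, applied to the Toledo invariant \cite{BIW}.

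\subsubsection{The examples}
We use triple covers of an elliptic curve with moving branch points, in the manner of Kodaira \cite{Kod}. The moving points are pulled back by multiplication by $n$. This raises the genus and leaves the number of collisions unchanged. Isogenies were used in a related way by Bogomolov--Tschinkel \cite{BT} and by Eyssidieux--Mok \cite{EM} to construct maps between curves.

\subsection{Organization of the paper}
In \S\ref{hodge} we write the height as an area and construct the primitives. In \S\ref{short} we control the monodromy of balls. Theorem \ref{main} and its corollaries are proved in \S\ref{lower}, and Theorem \ref{counter} in \S\ref{examples}.

\section{The Hodge metric}\label{hodge}

Until the end of \S\ref{lower}, $A$ is a non-isotrivial abelian variety of $\GL_r$-type and dimension $g$ over $\C(B)$. We refer to \cite{Fal,Del87,FC} for the standard facts recalled here.

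\subsection{The height as an area}
Let $U\subset B$ be a non-empty affine open set over which $A$ has good reduction, and let $V_\Z$ be the local system of first cohomology groups on $U$. A polarization defines the Hodge metric on $V_\C=V^{1,0}\oplus V^{0,1}$. Decomposing the flat connection by Hodge type gives
\[
\nabla=D+\Phi,\qquad \Phi=\theta+\bar\theta,
\]
where $D$ is unitary and $\theta\colon V^{1,0}\to V^{0,1}\otimes\Omega^1_U$ is the Higgs field. For a real tangent vector $\xi$, the operator $\Phi(\xi)$ is Hermitian. A non-zero flat section $v$ therefore satisfies
\begin{equation}\label{dlog}
\xi\cdot \log|v|=-\langle \Phi(\xi)v,v\rangle/|v|^2 ,
\end{equation}
and likewise in exterior powers. The field $F$ acts by flat endomorphisms preserving the Hodge decomposition. So $\Phi=\bigoplus_\sigma\Phi_\sigma$, and exactly $s$ of the $\Phi_\sigma$ are not identically zero.

We give $U$ the semi-definite metric
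\[
|\xi|^2=\tfrac1s\tr\big(\Phi(\xi)^2\big),
\]
which is conformal because $\theta(\xi)^2=0$. Let $\nu$ be its area form. The Chern form of $\det V^{1,0}$ is $\frac{s}{2\pi}\nu$, and its integral over $U$ is $h(A)$. Hence
\begin{equation}\label{area}
\area(U)=\frac{2\pi}{s}\,h(A).
\end{equation}
By the Schwarz lemma, the length of a small circle around a point of $B\setminus U$ tends to zero with its radius.

At most $rs$ eigenvalues of $\Phi(\xi)$ are non-zero, and the sum of their squares is $s|\xi|^2$. Write $\|\cdot\|$ for the operator norm and $\|\cdot\|_1$ for the trace norm. The Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
\sum_\sigma\|\Phi_\sigma(\xi)\|\leq s\,|\xi|,\qquad \|\Phi(\xi)\|_1\leq s\sqrt r\,|\xi|.
\end{equation}

\subsection{Primitives of the area form}
Let $\wU$ be the universal cover of $U$. Let $\Lambda$ be the compact manifold of Lagrangian subspaces of the space of flat sections of $V_\R$ on $\wU$. The group $\pi_1(U)$ acts on $\Lambda$ through the monodromy.

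\begin{lemma}\label{alpha}
There are smooth $1$-forms $\alpha_L$ on $\wU$, depending smoothly and equivariantly on $L\in\Lambda$, such that
\begin{enumerate}
\item $d\alpha_L=\nu$,
\item $|\alpha_L(\xi)|\leq \sqrt r\,|\xi|$, and
\item $\big|\int_c(\alpha_L-\alpha_{L'})\big|\leq \pi g$ for all $L,L'\in\Lambda$ and every path $c$ in $\wU$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w_L$ be the exterior product of a basis of $L$, and put
\[
\alpha_L=\tfrac1s\,{*}\,d\log|w_L|,\qquad\text{where } {*}\,du=u_x\,dy-u_y\,dx
\]
in a holomorphic coordinate $x+iy$. This does not depend on the basis. By \eqref{dlog} we have $|\xi\cdot\log|w_L||\leq\|\Phi(\xi)\|_1$. Since the metric is conformal, (2) follows from \eqref{cs}.

As $L$ is real and isotropic, the projection $L\otimes\C\to V^{0,1}$ multiplies the Hermitian form by $1/2$. So the image $u_L$ of $w_L$ is a nowhere vanishing holomorphic section of $\det V^{0,1}$, with $|u_L|=2^{-g/2}|w_L|$. The Chern form of $\det V^{0,1}$ is $-\frac s{2\pi}\nu$, which gives (1).

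Finally, $s(\alpha_L-\alpha_{L'})=d\arg(u_L/u_{L'})$. Choose a real symplectic basis adapted to $L'$, and let $\tau$ be the resulting period map to the Siegel upper half-space. Then $u_L/u_{L'}=\det(M+\tau M')$ for constant real matrices $M,M'$. This is a polynomial in $\tau$ of degree at most $g$, with no zero on the Siegel upper half-space, which is convex. Along a segment, the argument of such a polynomial changes by at most $\pi g$. This proves (3).
\end{proof}

The \emph{monodromy} of a connected subsurface $\Omega\subset U$ is the image of $\pi_1(\Omega)$ in the monodromy group. It is defined up to conjugacy.

\begin{proposition}\label{primitive}
One can attach to each oriented closed curve $c$ in $U$ a real number $b(c)$, which changes sign with the orientation, so that the following holds. If $\Omega\subset U$ is a connected subsurface with amenable monodromy, there is a $1$-form $\alpha_\Omega$ on $\Omega$ with
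\[
d\alpha_\Omega=\nu,\qquad |\alpha_\Omega(\xi)|\leq\sqrt r\,|\xi|,\qquad \int_c\alpha_\Omega=b(c)
\]
for all closed curves $c$ in $\Omega$. Moreover $|b(c)|\leq\sqrt r\,\length(c)$ for every $c$.
\end{proposition}

\begin{proof}
For a probability measure $\mu$ on $\Lambda$, put $\alpha_\mu=\int\alpha_L\,d\mu(L)$. These forms satisfy the three properties of Lemma \ref{alpha}.

Lift $c$ to a path $\tilde c$ from $x$ to $\gamma x$, choose a $\gamma$-invariant $\mu$, and set $b(c)=\int_{\tilde c}\alpha_\mu$. Suppose $\mu'$ is also $\gamma$-invariant. Applying Lemma \ref{alpha}(3) to the concatenation of $\tilde c,\gamma\tilde c,\dots,\gamma^{k-1}\tilde c$ gives
\[
k\,\Big|\int_{\tilde c}(\alpha_\mu-\alpha_{\mu'})\Big|\leq\pi g\qquad\text{for all }k\geq1.
\]
So $b(c)$ is independent of $\mu$. By equivariance it is independent of the lift. The sign rule and the bound on $b(c)$ are clear.

Now choose a component of the preimage of $\Omega$ in $\wU$. Its stabilizer acts on $\Lambda$ through an amenable group, and so preserves some $\mu$. The form $\alpha_\mu$ descends to $\Omega$ and has the required properties.
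\end{proof}

\section{Monodromy of short loops}\label{short}

For a finite set $T\subset\GL_r(F)$, put
\[
\mathrm{ht}(T)=\frac1e\sum_v[F_v:\Q_v]\,\log^+\max_{\gamma\in T}\|\gamma\|_v,
\qquad
\widehat{\mathrm{ht}}(T)=\lim_{k\to\infty}\frac{\mathrm{ht}(T^k)}{k}.
\]
Here $v$ runs over the places of $F$, $\|\cdot\|_v$ is the standard operator norm, and $T^k$ is the set of products of $k$ elements of $T$. We use the height gap theorem of Breuillard.

\begin{theorem}[\cite{Br}]\label{gap}
There is a constant $\epsilon_r>0$, depending only on $r$, such that $\widehat{\mathrm{ht}}(T)>\epsilon_r$ for every finite set $T\subset\GL_r(\overline\Q)$ generating a group which is not virtually solvable.
\end{theorem}

In the definition of $\mathrm{ht}(T)$, the maximum over $T$ is taken separately at each place, whereas the length of a loop only controls an average over the places. So we must be able to work with boundedly many loops.

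\begin{lemma}\label{helly}
There is an integer $m_r$ with the following property. Let $T\subset\GL_r(\C)$ be any subset. If each subset of $T$ with at most $m_r$ elements generates a virtually solvable group, then so does $T$.
\end{lemma}

\begin{proof}
By theorems of Jordan, Mal'cev and Platonov \cite[Ch.~3 and 10]{Weh}, a virtually solvable subgroup of $\GL_r(\C)$ has a triangularizable subgroup of index at most some $J=J(r)$. It therefore has an orbit of size at most $J$ on the variety of full flags. Let $X$ be the set of unordered $J!$-tuples of full flags, with repetitions allowed. We conclude that a subgroup is virtually solvable if and only if it fixes a point of $X$.

Embed the flag variety equivariantly in the space of lines $\bP(W_0)$ of a representation $W_0$. Multiplication gives an equivariant injection $X\to\bP(W)$, where $W=\Sym^{J!}W_0$. The fixed locus of $\gamma$ in $\bP(W)$ is cut out by the quadratic equations $\gamma w\wedge w=0$. Put $m_r=\dim\Sym^2W$. The span of all these equations, for $\gamma\in T$, is already spanned by the equations coming from at most $m_r$ elements of $T$. A point of $X$ fixed by those elements is fixed by $T$.
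\end{proof}

We fix once and for all
\[
\rho=\min\{1,\ \epsilon_r/(3m_r)\}.
\]

\begin{proposition}\label{balls}
Let $\Sigma\subset U$ be a compact connected subsurface, with a Riemannian metric at least as large as the metric of \S\ref{hodge}. Then every ball in $\Sigma$ of radius $R\leq\rho e/s$ has virtually solvable monodromy.
\end{proposition}

\begin{proof}
Let $x$ be the center of the ball. Cut a loop in the ball into arcs of length at most $R$, and join their endpoints to $x$ by shortest paths. This writes the loop as a product of loops at $x$ of length at most $3R$. By Lemma \ref{helly}, it suffices to treat the group generated by $m\leq m_r$ such loops $c_1,\dots,c_m$. Let $T$ consist of the identity, their monodromies, and the inverses of these, written in an $F$-basis of $V_{\Q,x}$.

The monodromy group preserves the lattice $\cO_F\cdot V_{\Z,x}$. So its entries have a common denominator, and the finite places contribute $O(1)$ to $\mathrm{ht}(T^k)$ as $k\to\infty$. At an embedding $\sigma$, we may use the Hodge norm on $V_{\sigma,x}$, again at a cost $O(1)$. By \eqref{dlog}, every $\gamma\in T$ then satisfies
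\[
\log\|\gamma\|_\sigma\leq\sum_{i=1}^m\int\|\Phi_\sigma(\dot c_i(t))\|\,dt .
\]
Summing over $\sigma$ and using \eqref{cs}, we obtain
\[
\widehat{\mathrm{ht}}(T)\leq\frac se\sum_{i=1}^m\length(c_i)\leq 3m_rR\,\frac se\leq\epsilon_r .
\]
The proposition follows from Theorem \ref{gap}.
\end{proof}

\section{The lower bound for the height}\label{lower}

\subsection{Surfaces with small balls}
The next lemma is a two-dimensional version, with boundary, of a theorem of Guth \cite{Guth} on Uryson width. We include a proof, by the method of Papasoglu \cite{Pap}.

\begin{lemma}\label{cut}
Let $\Sigma$ be a compact connected Riemannian surface with $\length(\partial\Sigma)\leq\rho/20$. Suppose that every ball of radius $\rho$ has area less than $\rho^2/100$. Then there are finitely many disjoint smooth closed curves in the interior of $\Sigma$ which cut it into pieces, each contained in a ball of radius $\rho$.
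\end{lemma}

\begin{proof}
Call a finite graph $\Gamma\subset\Sigma$ with smooth edges \emph{separating} if it contains $\partial\Sigma$ and each component of $\Sigma\setminus\Gamma$ lies in a ball of radius $\rho$. The $1$-skeleton of a fine triangulation is an example. Choose a separating $\Gamma$ whose length is within $\rho/20$ of the infimum.

Let $x\in\Gamma$. Choose a smooth function $\phi$ with $|\nabla\phi|\leq2$ and $|\phi-\mathrm{dist}(x,\cdot)|\leq\rho/8$. By the coarea formula,
\[
\int_{\rho/2}^{3\rho/4}\length\{\phi=t\}\,dt\leq 2\area B(x,\rho)<\rho^2/50 .
\]
So there is a regular value $t\in[\rho/2,3\rho/4]$ whose level set has length at most $\rho/10$, avoids the vertices of $\Gamma$, and is transverse to its edges. Consider the graph
\[
\Gamma'=\big(\Gamma\cap\{\phi\geq t\}\big)\cup\{\phi=t\}\cup\partial\Sigma .
\]
A component of its complement lies either in $\{\phi<t\}\subset B(x,\rho)$ or in a component of $\Sigma\setminus\Gamma$. Hence $\Gamma'$ is separating, and the choice of $\Gamma$ gives
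\[
\length\big(\Gamma\cap\{\phi<t\}\big)\leq\frac\rho{10}+\frac\rho{20}+\frac\rho{20}=\frac\rho5 .
\]
Since $\{\phi<t\}$ contains $B(x,3\rho/8)$, the component of $\Gamma$ through $x$ cannot leave $B(x,\rho/4)$.

Now take a smooth function $\psi\geq0$ vanishing exactly on $\Gamma$, and a small regular value $\delta>0$. The set $\{\psi=\delta\}$ is a finite union of disjoint closed curves in the interior. Each component of $\{\psi\geq\delta\}$ lies in a component of $\Sigma\setminus\Gamma$. For $\delta$ small, each component of $\{\psi\leq\delta\}$ lies within distance $\rho/4$ of a single component of $\Gamma$. So all the pieces lie in balls of radius $\rho$.
\end{proof}

\subsection{Growth of balls}
Let $\Sigma$ be the complement in $B$ of small disjoint open discs around the points of $B\setminus U$. To make the metric of \S\ref{hodge} Riemannian on $\Sigma$, add to it $\eta>0$ times a fixed conformal metric on $B$. Balls, and quantities with a subscript $\eta$, refer to the new metric. Put
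\[
\kappa=\area_\eta(\Sigma)-\int_\Sigma\nu+\sqrt r\,\length_\eta(\partial\Sigma).
\]
As the discs shrink and $\eta\to0$, we have $\kappa\to0$ and $\area_\eta(\Sigma)\to\area(U)>0$. So we may assume that
\begin{equation}\label{kappa}
\kappa<\min\{\rho^2/200,\ \area_\eta(\Sigma)\}.
\end{equation}

\begin{proposition}\label{thick}
Some ball of radius $\rho$ in $\Sigma$ has area at least $\rho^2/100$.
\end{proposition}

\begin{proof}
Suppose not. By \eqref{kappa}, Lemma \ref{cut} applies. Since $\rho\leq\rho e/s$, every piece has virtually solvable monodromy by Proposition \ref{balls}, and such groups are amenable. By Proposition \ref{primitive} and Stokes' theorem, the integral of $\nu$ over a piece is the sum of the numbers $b(c)$ over its oriented boundary curves. Each interior curve occurs twice, with opposite orientations. Therefore
\[
\int_\Sigma\nu=\sum_{c\subset\partial\Sigma}b(c)\leq\sqrt r\,\length_\eta(\partial\Sigma).
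\]
This says that $\area_\eta(\Sigma)\leq\kappa$, contrary to \eqref{kappa}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $x$ be the center of the ball in Proposition \ref{thick}, and put $R=\rho e/s$. We claim that
\begin{equation}\label{growth}
\area_\eta(\Sigma)\geq\Big(\frac{\rho^2}{100}-\kappa\Big)\exp\Big(\frac{R-\rho}{2\sqrt r}\Big).
\end{equation}
This is clear if $R=\rho$. Otherwise, fix a small $\delta>0$, and choose a smooth $\phi$ with $|\nabla\phi|\leq2$ and $|\phi-\mathrm{dist}(x,\cdot)|<\delta$. Put
\[
a(t)=\area_\eta\{\phi\leq t\}-\kappa,\qquad \ell(t)=\length_\eta\{\phi=t\}.
\]
For $t\leq R-\delta$, the set $\{\phi\leq t\}$ lies in $B(x,R)$. By Propositions \ref{balls} and \ref{primitive}, the form $\nu$ has a primitive of norm at most $\sqrt r$ on this ball. For almost every such $t$, Stokes' theorem gives
\[
\int_{\{\phi\leq t\}}\nu\leq\sqrt r\,\big(\ell(t)+\length_\eta(\partial\Sigma)\big),
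\qquad\text{hence}\qquad a(t)\leq\sqrt r\,\ell(t).
\]
The function $a$ is non-decreasing, and $a'\geq\ell/2$ almost everywhere by the coarea formula. Also $a(\rho+\delta)\geq\rho^2/100-\kappa>0$. So $\log a$ is non-decreasing on $[\rho+\delta,R-\delta]$, with derivative at least $1/(2\sqrt r)$ almost everywhere. Integrating and letting $\delta\to0$ proves \eqref{growth}.

Now shrink the discs and let $\eta\to0$. By \eqref{area},
\[
h(A)\geq\frac{\rho^2}{200\pi}\,s\,\exp\Big(\frac{\rho}{2\sqrt r}\Big(\frac es-1\Big)\Big).
\]
Since $\rho$ depends only on $r$, this is the first inequality of the theorem. The second follows from $\exp(y)\geq y$ and $2\dim A=re$.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Corollary \ref{northcott}]
The dimension is bounded by Theorem \ref{main}, so we may fix $g$. By Zarhin's trick, $(A\times A^\vee)^4$ has a principal polarization. It acquires a full level $3$ structure over a cover $B'\to B$ of degree bounded in terms of $g$. We get a non-constant map from $B'$ to the Baily--Borel compactification of $\mathcal A_{8g,3}$. Its image $Z$ has bounded degree for the Hodge line bundle, which is ample \cite[Ch.~V]{FC}. So the curves $Z$ are parameterized by a scheme of finite type.

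After stratifying this scheme, the normalizations of the curves $Z\cap\mathcal A_{8g,3}$ form finitely many topologically locally trivial families. Hence they have finitely many monodromy groups, up to conjugacy. The monodromy group over $B'$ has finite index in one of these. This proves the assertion for the representation $V_\Q^{\oplus8}$. It follows for $V_\Q$, since two finite-dimensional representations of a group are isomorphic if their eightfold sums are.
\end{proof}

\begin{proof}[Proof of Corollary \ref{euler}]
Let $\chi$ be the left-hand side, and let $B'\to B$ be the Galois cover defined by the monodromy modulo $3$. Its ramification index at $p$ is $m_p$ whenever $m_p$ is finite. Over $B'$, the variety $A$ is semistable, and its bad locus $S'$ is the preimage of the points with $m_p=\infty$. Thus
\[
2g(B')-2+\#S'=\deg(B'/B)\,\chi .
\]
The Arakelov inequality \cite{Del87,VZ} bounds the degree of the Hodge bundle on $B'$ by $\frac12g_0\,(2g(B')-2+\#S')$, where $g_0$ is the rank of its non-flat part. The $V_\sigma$ with $\Phi_\sigma\neq0$ add up to a real variation of rank $rs$, so $g_0\leq rs/2$. Hence $h(A)\leq rs\chi/4$, and we conclude by Theorem \ref{main}.
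\end{proof}

\begin{example}\label{sharp}
There are totally real fields $F_0$ of arbitrarily large degree $e_0$ and bounded root discriminant \cite{Mar}. Take a quaternion algebra $\mathbf B$ over $F_0$ which is split at exactly one real place, and at all finite places except possibly one above $2$. By the volume formula \cite{Bor}, the Shimura curve of level $3$ attached to a maximal order has genus at most $C^{e_0}$, for an absolute constant $C$. It carries a family $A_0$ of abelian varieties with rational homology $\mathbf B\otimes_{F_0}F_0(i)$, see \cite[\S6]{DelSh}. This family has $r=4$, $e=2e_0$ and $s=2$. By the Arakelov inequality, $h(A_0)\leq C^{e_0}$ after enlarging $C$.

Any extension of $F_0(i)$ of degree $k$ acts on $A_0^k$ up to isogeny. This gives abelian varieties of $\GL_4$-type with
\[
s=2k,\qquad e/s=e_0,\qquad h\leq s\,C^{e/s},
\]
for all $k\geq1$ and arbitrarily large $e_0$.
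\end{example}

\begin{remark}
Weight one is used in an essential way in Lemma \ref{alpha}. We do not prove an analogue of Theorem \ref{main} for the Griffiths height of variations of higher weight.
\end{remark}

\section{Abelian schemes of bounded height}\label{examples}

\subsection{The family}
Let $E$ be an elliptic curve with origin $O$, and let $P_1,P_2,P_3$ be its points of order two. Choose $Q_1,Q_2,Q_3\in E$ with sum $O$ and with $Q_j-Q_k\notin E[2]$ for $j\neq k$. Then
\[
S=\{Q_j-P_i\ :\ 1\leq i,j\leq3\}
\]
consists of nine distinct points. Let $B\to E$ be a cyclic triple cover branched exactly over $S$. It has genus $10$, and it will not depend on $n$.

Fix an odd integer $n\geq3$. On $E\times E$, with coordinates $(x,t)$, consider the two maps $p=x$ and $q=nx+t$ to $E$. Together they define an automorphism of $E\times E$. Put
\[
\Delta=p^*(P_1+P_2+P_3)+q^*(Q_1+Q_2+Q_3),\qquad \cL=p^*\cO_E(O)\otimes q^*\cO_E(O).
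\]
Then $\cL^{3}\simeq\cO(\Delta)$. Let $\cC\to E\times E$ be the corresponding cyclic triple cover, and let $f\colon\cC\to E$ be the projection to $t$.

The fiber $C_t$ is a triple cover of $E$, branched along a divisor of degree $b=3n^2+3$. This divisor consists of the three \emph{fixed} points $P_i$ and the $3n^2$ \emph{moving} points with $nx+t\in\{Q_1,Q_2,Q_3\}$. Since $nP_i=P_i$, the branch points are distinct for $t\notin S$. At each $t\in S$, exactly one moving point crosses one fixed point, transversally. All fibers are integral. Let $J$ be the Jacobian of the generic fiber, an abelian variety of dimension $b+1$ over $\C(E)$.

\begin{lemma}\label{height}
We have $h(J)\leq5$.
\end{lemma}

\begin{proof}
Let $\mathrm{pr}\colon E\times E\to E$ be the projection to $t$. Then
\begin{equation}\label{push}
f_*\omega_{\cC/E}=\cO_E\oplus \mathrm{pr}_*\cL\oplus \mathrm{pr}_*\cL^2 .
\end{equation}
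The bundle $\cL$ is a principal polarization of $E\times E$, and has degree $b/3$ on the fibers of $\mathrm{pr}$. So for $k=1,2$, the bundle $\mathrm{pr}_*\cL^k$ has rank $kb/3$ and degree $\chi(\cL^k)=k^2$. Thus \eqref{push} has degree $5$.

Let $t_0\in S$, and let $G(t)$ be the Gram determinant of a local frame of \eqref{push} near $t_0$, for the Hodge metric. As $C_{t_0}$ is integral, the frame remains linearly independent on a small disc in the smooth locus of $C_{t_0}$. Hence $G$ is bounded away from zero near $t_0$. The function $-\log G$ is subharmonic for $t\neq t_0$ and bounded above, so it extends subharmonically across $t_0$. The curvature current of $\det f_*\omega_{\cC/E}$ therefore has non-negative mass at each point of $S$. Its total mass is $5$, and its mass on $E\setminus S$ is $h(J)$.
\end{proof}

\subsection{The monodromy}
Let $t\notin S$, and let $I\subset E$ be an embedded arc joining two branch points and avoiding the others. The preimage in $C_t$ of a small disc around $I$ is a torus with one hole. Its homology is a unimodular sublattice $H_I\subset H_1(C_t,\Z)$ of rank $2$, on which the deck group acts faithfully.

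Near a collision, the family has the local equation $z^3=u(u-\tau)$, where $\tau$ is a coordinate on the base. Rotating $u$ and $\tau$ once multiplies $z$ by $e^{4\pi i/3}$. So if $I$ is a short arc joining the two colliding points, the local monodromy acts as a non-trivial deck transformation on $H_I$, and as the identity on $H_I^\perp$. In particular it has order $3$, and $J$ has good reduction everywhere over $B$.

Put $k=\Q(e^{2\pi i/3})$, and let $V\subset H_1(C_t,k)$ be the eigenspace of a non-trivial character of the deck group. It has dimension $b$. By \eqref{push}, the Hermitian intersection form on $V$ has signature $(b/3,2b/3)$, up to sign. Let $G\subset\GL(V)$ be the monodromy group over $E\setminus S$, and let $N$ be the normal subgroup generated by the local monodromies. These act on $V$ as complex reflections of order $3$.

\begin{lemma}\label{star}
For very general $t$, the group $N$ contains reflections $T_1,\dots,T_{b-3}$ of order $3$ whose root vectors $v_1,\dots,v_{b-3}$ are linearly independent and pairwise non-orthogonal.
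\end{lemma}

\begin{proof}
Write $E$ as a quotient of $\C$, and fix a lift $P$ of $P_1$. Lift the moving points to points $x_1,\dots,x_{b-3}$ in the interior of a period parallelogram centered at $P$. Consider the numbers $(x'-x'')-(P'-P'')$, where $x',x''$ are lifts of moving points and $P',P''$ are lifts of fixed points. They form a countable set which does not depend on $t$. So for very general $t$, none of them is a non-zero real multiple of any $P-x_j$. The segments $I_j=[x_j,P]$ then embed in $E$, contain no other branch points, and meet only at $P_1$.

Fix $j$. Move $t$ so that all the moving points are translated by $y(P-x_j)$, with $y$ running from $0$ to $1$. By the choice of $t$, there is no collision for $y<1$, and no other branch point meets the shrinking segment $[x_j+y(P-x_j),P]$. So this path leads to a point of $S$, and it transports $H_{I_j}$ to the lattice on which the local monodromy acts. We obtain a reflection $T_j\in N$ whose root vector $v_j$ spans $(H_{I_j}\otimes k)\cap V$.

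The preimage of $\bigcup_j I_j$ in $C_t$ is a graph. Its complement is connected, because $E\setminus\bigcup_j I_j$ is connected and contains the branch point $P_2$. So the first homology of this graph injects into that of $C_t$, and the $v_j$ are linearly independent.

For $i\neq j$, the preimages of $I_i$ and $I_j$ meet only at the point over $P_1$, and their six edges alternate around this point. Hence a cycle made of two lifts of $I_i$ crosses a suitable cycle made of two lifts of $I_j$ exactly once. So $H_{I_i}$ and $H_{I_j}$ are not orthogonal. Over $k$ they are spanned by $v_i,\bar v_i$ and by $v_j,\bar v_j$. Invariance under the deck group gives $v_i\cdot v_j=0$, so $v_i\cdot\bar v_j\neq0$.
\end{proof}

\begin{proposition}\label{irred}
There is a $G$-invariant subspace $W\subset V$ of dimension at least $b-3$ with the following property. For every subgroup $G'\subset G$ of finite index, the $G'$-module $W_\C=W\otimes_k\C$ is irreducible and is not isomorphic to its complex conjugate.
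\end{proposition}

\begin{proof}
The $G$-module $V$ is semisimple \cite[\S4.2]{Hodge2}, and hence so is its restriction to $N$. Decompose $V$ into irreducible $k[N]$-modules. A reflection in $N$ acts non-trivially on exactly one summand, and that summand contains its root vector. Since $T_iv_j\neq v_j$, all the $v_j$ lie in one summand $W$. So $\dim W\geq b-3>b/2$. For $\gamma\in G$, the irreducible $N$-modules $\gamma W$ and $W$ intersect, and are therefore equal. The division algebra $\End_N(W)$ preserves the line $kv_1$, so it equals $k$, and $W_\C$ is irreducible under $N$. The codimension of $W$ is less than $b/3$, so the Hermitian form takes both signs on $W_\C$. It is non-degenerate there by irreducibility.

We may assume that $G'$ is normal in $G$. Then $N$ permutes the isotypic components of $W_\C$ under $G'$. An element $T$ of order $3$ which moves a component permutes three of them cyclically, so $T-1$ has rank at least $2$. Thus the reflections generating $N$ preserve each component, and there is only one. By Clifford theory, $W_\C=W_1\otimes W_2$, where $G'$ acts irreducibly on $W_1$ and trivially on $W_2$, and each element of $G$ acts as a tensor product.

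The eigenvalues of a reflection $T_j$ are then products $\lambda_i\mu_l$. If both factors had dimension at least $2$, the identity
\[
(\lambda_1\mu_1)(\lambda_2\mu_2)=(\lambda_1\mu_2)(\lambda_2\mu_1)
\]
would prevent exactly one eigenvalue from being different from $1$. So one of the factors is a line. Suppose it is $W_1$. Then $G'$ acts by scalars of modulus one, and $G$ preserves a definite Hermitian form on $W_\C$. By Schur's lemma, this is incompatible with the invariant indefinite form. Hence $W_2$ is a line, and $W_\C$ is irreducible under $G'$.

Finally, the complex conjugate of $W_\C$ is its dual. If the two were isomorphic under $G'$, the $G'$-invariant bilinear forms on $W_\C$ would form a line preserved by $G$. So $T_j$ would be a similitude of a non-degenerate bilinear form, and its eigenvalues $(\zeta,1,\dots,1)$ would be permuted by $\lambda\mapsto\mu/\lambda$ for some $\mu$. As $\dim W\geq3$, this forces $\mu=1$ and $\zeta^2=1$. But $\zeta$ has order $3$.
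\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $H\subset H_1(C_t,\Q)$ be the subspace with $H\otimes k=W\oplus\overline W$. By Proposition \ref{irred}, it is irreducible under every finite index subgroup of $\pi_1(E\setminus S)$. Its dimension is more than half that of $H_1(C_t,\Q)$, so it is an isotypic component. It therefore underlies a subvariation of Hodge structure \cite[\S4.2]{Hodge2}, which defines an abelian subvariety of $J$ of dimension $\dim W\geq3n^2$. Let $A_n$ be its base change to $\C(B)$.

The irreducibility of $H$ under finite index subgroups shows that $A_n$ is geometrically simple, and that its monodromy is infinite. So $h(A_n)>0$. The local monodromies over $B$ are trivial, so $A_n$ extends to an abelian scheme over $B$. The stable height is non-negative, additive in products, and invariant under isogeny. Since $B\to E$ has degree $3$, Lemma \ref{height} gives $h(A_n)\leq3\,h(J)\leq15$.
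\end{proof}

\begin{remark}
The construction uses a map from $B$ to an elliptic curve. We do not know the answer to Q2 when $B$ is a very general curve of genus at least $2$.
\end{remark}

\end{document}
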